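\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\D{\mathscr{D}}
\def\PP{\mathscr{P}}
\def\SS{\mathcal{S}}
\def\Q{\mathcal{Q}}
\def\C{\mathcal{C}}

\begin{document}
\title[The infinite dimensional moment problem via extreme points]{The full moment problem on semi-algebraic sets of generalized functions via extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infusino, Kuna and Rota proved that a determining sequence of generalized functions is realized by a unique measure on a basic semi-algebraic set $\SS$ exactly when its Riesz functional is non-negative on the associated quadratic module. We give a short proof of this theorem, for an arbitrary family of polynomial constraints. We place the functional in a compact convex set whose extreme points are multiples of evaluations at points of $\SS$. The Krein--Milman theorem then gives the measure and its support at once. From moment theory we use only the one-dimensional theorems of Hamburger and Carleman. Operator theory, multivariate moment theorems and extension theorems for cylinder measures are not needed.
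\end{abstract}
\maketitle

\section*{Introduction}
A random field or a random measure is often known only through its moment functions. One then wants to decide whether a list of candidate moment functions comes from a measure that respects the constraints of the model, such as positivity or a bound on the density. Many such constraints are polynomial, so they define a \emph{basic semi-algebraic} set
\[
\SS=\bigcap_{i\in Y}\{\eta\in\D'(\RR^d)\mid P_i(\eta)\geq0\}
\]
of generalized functions. In natural examples the index set $Y$ is uncountable.

M.~Infusino, T.~Kuna and A.~Rota solved this problem in \cite[Theorem~2.3]{IKR}. Under a quasi-analytic growth condition, a sequence $m$ is realized on $\SS$ if and only if its Riesz functional $L_m$ is non-negative on all the polynomials $h^2$ and $P_ih^2$, and the realizing measure is unique. The purpose of this paper is to give a simpler proof of their theorem.

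\subsection*{Previous results}\ \\
The proofs known to us of this theorem and of its variants go through three stages:
\begin{enumerate}[I.]
\item the construction of a joint distribution for several variables;
\item the passage to a measure on the dual of a nuclear space;
\item the localization of the support of that measure.
\end{enumerate}
In \cite{IKR}, stages I and II are supplied by the theorem of Berezansky, Kondratiev and \v{S}ifrin \cite{BS71,BK}, which rests on the spectral theory of commuting unbounded operators. For stage III that theorem is applied again to shifted sequences, and uncountable $Y$ are handled through the Radon property of the space of distributions.

In $\RR^d$, stage I is Nussbaum's theorem \cite{Nu} and stage III is due to Lasserre \cite{La}. Marshall \cite{Ma} derived both from moment theorems for algebras of fractions. Schm\"udgen \cite{Sch18} obtained measures on duals of nuclear spaces by combining Nussbaum's theorem with Minlos' theorem. Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM1,IKKM2} start from the finite dimensional results, including the one on the support, and use projective limits and Prokhorov's criterion. Their result \cite[Theorem~3.3]{IKKM2} on separable nuclear spaces is the later one closest to the theorem considered here.

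Our method comes from a different tradition, the decomposition of positive functionals into extreme ones. It is classical for bounded positive definite functions on semigroups \cite{BCR}. For nuclear algebras it was developed by Borchers and Yngvason \cite{BY}, and through Choquet theory by Hegerfeldt \cite{He}; see also \cite{BT} and \cite[Section~12.4]{Sch90}. The integral representation over characters in \cite{BY} requires positivity on \emph{all} non-negative polynomials. Sch\"otz \cite{Sz} used essential self-adjointness to show that a pure state is a character if it satisfies a growth condition. We also borrow three standard devices. They are Choquet's caps \cite{Ph}, the use of determinacy to make representing measures depend additively on the data (compare \cite{Fu}), and the reduction of uniqueness to the marginals, which is Petersen's idea \cite{Pe}.

Our contribution is to build Carleman's condition into a cap of the cone dual to the quadratic module. Every extreme point of the cap then inherits this condition, and a few lines of one-dimensional moment theory show that it is a multiple of an evaluation at a point of $\SS$. This one argument replaces stages I--III. We have not found it in the literature.

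\subsection*{Outline of the contents}\ \\
Section~\ref{Sec-Prel} fixes the setting and states the classical results that we use. Section~\ref{Sec-Main} states the theorem, and Section~\ref{Sec-Proof} proves it. In Section~\ref{Sec-Appl} we note that the finite dimensional theorem follows from the same proof. The Appendix translates the growth hypothesis into Carleman's condition and checks some routine facts about test functions.

\section{Preliminaries}\label{Sec-Prel}
All vector spaces are real, all measures are finite and non-negative, and $1/0:=\infty$.

\subsection{The space of generalized functions}\ \\
As in \cite{IKR}, $\D(\RR^N)$ is the space $C_c^\infty(\RR^N)$ with the topology given by the norms
\[
\|\varphi\|_k^2:=\sum_{|\beta|\leq k_1}\int_{\RR^N}|D^\beta\varphi(x)|^2\,k_2(x)\,dx,\qquad k=(k_1,k_2),
\]
where $k_1\in\NN_0$ and $k_2\geq1$ is smooth. We put $\D(\RR^0):=\RR$. The space $\D(\RR^N)$ is \emph{nuclear} \cite[Theorem~3.9, p.~78]{B86}: if $H_k$ denotes the completion for $\|\cdot\|_k$, then for every $k$ there is a $k'$ such that the embedding $H_{k'}\to H_k$ is Hilbert--Schmidt. The dual $\D'(\RR^N)$ carries the weak topology and its Borel $\sigma$-algebra. A set of test functions is \emph{total} if its linear span is dense.

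Let $\D_R(\RR^N)$ consist of the test functions supported in $[-R,R]^N$, with uniform convergence of all derivatives. This space is separable and metrizable, and it embeds continuously in $\D(\RR^N)$. The following facts are proved in Appendix~\ref{App2}.

\begin{lemma}\label{LemTest}\ 
\begin{enumerate}[(a)]
\item Every $p\in\D(\RR^{dn})$ is the limit, in some $\D_R(\RR^{dn})$, of a sequence of finite sums of products $g_1\otimes\cdots\otimes g_n$ with $g_j\in\D(\RR^d)$.
\item For $u\in\D'(\RR^{Nn})$ there are $c$ and $k$ such that
$|\langle p_1\otimes\cdots\otimes p_n,u\rangle|\leq c\prod_j\|p_j\|_k$ for all $p_j\in\D(\RR^N)$.
\item Every total subset of $\D(\RR^d)$ contains a total sequence.
\end{enumerate}
\end{lemma}

\subsection{Realizability problem on $\D'(\RR^d)$}\ \\
For $p\in\D(\RR^{dn})$ write $\hat p(\eta):=\langle p,\eta^{\otimes n}\rangle$. The finite sums of such functions, with $n\in\NN_0$, form the algebra $\PP$ of \emph{polynomials} on $\D'(\RR^d)$; the product of $\hat p$ and $\hat r$ has kernel $p\otimes r$. By Lemma~\ref{LemTest}(a), a polynomial is a pointwise limit of a sequence of continuous functions, so it is Borel.

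Let $m=(m^{(n)})_{n\in\NN_0}$ be a sequence of symmetric functionals $m^{(n)}\in\D'(\RR^{dn})$. Its \emph{Riesz functional} is the linear functional on $\PP$ given by $L_m(\hat p):=\langle p,m^{(n)}\rangle$ for $p\in\D(\RR^{dn})$.

\begin{definition}\label{DefReal}\ \\
A Borel measure $\mu$ on $\D'(\RR^d)$ \emph{realizes} $m$ on a Borel set $\SS$ if it is concentrated on $\SS$, if
\begin{equation}\label{Real}
L_m(a)=\int a\,d\mu\qquad\text{for all }a\in\PP,
\end{equation}
and if $f\mapsto\int|\hat f|^n\,d\mu$ is finite and continuous on $\D(\RR^d)$ for every $n\in\NN$.
\end{definition}

\subsection{Two classical theorems}\ \\
The first can be found in \cite[Chapters~3 and~4]{Sch17}, the second in \cite[Section~1]{Ph}.

\begin{theorem}[Hamburger, Carleman]\label{HC}\ \\
A linear functional $s$ on $\RR[x]$ which is non-negative on squares is given by integration against a measure on $\RR$. This measure is unique if $\sum_{n\geq1}s(x^{2n})^{-1/2n}=\infty$.
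\end{theorem}

\begin{remark}\label{RemT}\ \\
If $s(1)=1$, then $t_n:=s(x^{2n})^{1/2n}$ is the $L^{2n}$-norm of $x$ for a probability measure. So $(t_n)$ is non-decreasing, and it is either positive or identically zero. In particular, if $\sum1/t_n$ diverges, then so do $\sum1/t_{2n}$ and $\sum1/(1+t_n)$.
\end{remark}

\begin{theorem}[Krein--Milman, integral form]\label{KM}\ \\
Let $K$ be a compact convex subset of a Hausdorff locally convex space, and let $X\subseteq K$ be a closed set containing the extreme points of $K$. For each $z\in K$ there is a Borel probability measure $\rho$ on $X$ such that $u(z)=\int_Xu\,d\rho$ for all continuous linear functionals $u$.
\end{theorem}

\section{Realizability problem on basic semi-algebraic subsets of $\D'(\RR^d)$}\label{Sec-Main}
Fix a family $(P_i)_{i\in Y}$ in $\PP$, where $Y$ is any set, and put
\[
\SS:=\{\eta\in\D'(\RR^d)\mid P_i(\eta)\geq0\text{ for all }i\in Y\}.
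\]
This is a Borel set (see Appendix~\ref{App2}). The growth condition of \cite{IKR} is the following; quasi-analytic classes are recalled in Appendix~\ref{App1}.

\begin{definition}[Determining sequence]\ \\
The sequence $m$ is \emph{determining} if there is a total set $E\subseteq\D(\RR^d)$ for which the numbers $m_0:=|m^{(0)}|^{1/2}$ and
\[
m_n:=\sup_{g_1,\dots,g_{2n}\in E}|\langle g_1\otimes\cdots\otimes g_{2n},m^{(2n)}\rangle|^{1/2},\qquad n\geq1,
\]
are finite and the class $C\{m_n\}$ is quasi-analytic.
\end{definition}

\begin{theorem}[Infusino, Kuna and Rota]\label{Main}\ \\
Let $m$ be determining. Then $m$ is realized on $\SS$ by a unique measure if and only if
\begin{equation}\label{Pos}
L_m(h^2)\geq0\quad\text{and}\quad L_m(P_ih^2)\geq0\qquad\text{for all }h\in\PP,\ i\in Y.
\end{equation}
\end{theorem}

Let $\ell$ be a linear functional on $\PP$ which is non-negative on squares. We call $a\in\PP$ a \emph{Carleman element} for $\ell$ if
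\[
\sum_{n\geq1}\ell(a^{2n})^{-1/2n}=\infty.
\]
Multiplying $\ell$ by a positive constant does not affect this property. The growth condition enters the proof only through the next lemma, which is proved in Appendix~\ref{App1}.

\begin{lemma}\label{LemCarl}\ \\
Let $m$ be determining, with $L_m$ non-negative on squares and $L_m(1)=1$. Then there is a total sequence $f_1,f_2,\ldots$ in $\D(\RR^d)$ such that each $\hat f_j$ is a Carleman element for $L_m$.
\end{lemma}

\begin{remark}\ \\
Theorem~\ref{Main} therefore also holds under a Carleman condition on each member of a total set separately. Hypotheses of this type are used in \cite{Sch18,IKKM1}. The proof shows moreover that the measure is unique among all realizing measures on $\D'(\RR^d)$.
\end{remark}

\section{Proof of the main result}\label{Sec-Proof}
Let $\Q$ be the \emph{quadratic module} of all finite sums of polynomials $h^2$ and $P_ih^2$. Let $\C$ be the cone of \emph{all} linear functionals on $\PP$ that are non-negative on $\Q$. Thus \eqref{Pos} says that $L_m\in\C$. We give the algebraic dual of $\PP$ the topology of pointwise convergence, in which $\C$ is closed.

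The squares span $\PP$, because $4a=(a+1)^2-(a-1)^2$. Hence $\PP=\Q-\Q$. Each $\ell\in\C$ satisfies the Cauchy--Schwarz inequality $\ell(ab)^2\leq\ell(a^2)\ell(b^2)$, and so $\ell(1)>0$ unless $\ell=0$.

\subsection{Indecomposable functionals}

\begin{lemma}\label{LemNu}\ \\
Let $a$ be a Carleman element for $\ell\in\C$. For each $q\in\Q$ there is exactly one measure $\nu_q$ on $\RR$ with
\[
\int x^n\,\nu_q(dx)=\ell(qa^n)\qquad\text{for all }n\in\NN_0.
\]
\end{lemma}
\begin{proof}
We may assume $\ell(1)=1$. The functional $s(r):=\ell(q\,r(a))$ on $\RR[x]$ is non-negative on squares. With $t_n:=\ell(a^{2n})^{1/2n}$, the Cauchy--Schwarz inequality gives
\[
s(x^{2n})^{1/2n}\leq\ell(q^2)^{1/4n}\,t_{2n}\leq(1+\ell(q^2))\,t_{2n}.
\]
Since $\sum1/t_{2n}=\infty$ by Remark~\ref{RemT}, Theorem~\ref{HC} applies.
\end{proof}

We call $\ell\in\C$ \emph{indecomposable} if $\ell=\ell_1+\ell_2$ with $\ell_1,\ell_2\in\C$ implies that $\ell_1$ is a multiple of $\ell$.

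\begin{prop}\label{PropMult}\ \\
If $\ell\in\C$ is indecomposable and $a$ is a Carleman element for $\ell$, then
\[
\ell(1)\,\ell(ab)=\ell(a)\,\ell(b)\qquad\text{for all }b\in\PP.
\]
\end{prop}
\begin{proof}
The uniqueness in Lemma~\ref{LemNu} gives $\nu_{q+q'}=\nu_q+\nu_{q'}$ and $\nu_{tq}=t\nu_q$ for $t\geq0$. So for each Borel set $B\subseteq\RR$ the map $q\mapsto\nu_q(B)$ extends to a linear functional $\ell_B$ on $\Q-\Q=\PP$, and $\ell_B\in\C$. Since $\nu_q(\RR)=\ell(q)$, we have
\[
\ell=\ell_B+\ell_{\RR\setminus B}.
\]
Hence $\ell_B$ is a multiple of $\ell$, which implies $\ell(1)\,\nu_q(B)=\ell(q)\,\nu_1(B)$. As $B$ is arbitrary, $\ell(1)\,\nu_q=\ell(q)\,\nu_1$. Integrating $x$ gives the claim for $b=q\in\Q$, and then for all $b$ by linearity.
\end{proof}

\subsection{A compact set of functionals}\ \\
In this subsection $L:=L_m$ belongs to $\C$, $L(1)=1$, and $(f_j)$ is the sequence from Lemma~\ref{LemCarl}.

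\begin{prop}\label{PropCap}\ \\
There is a compact convex set $K\subseteq\C$ containing $L$ such that:
\begin{enumerate}[(i)]
\item for $\ell\in K$, $b\in\PP$ and $n\in\NN$, the map $p\mapsto\ell(\hat p\,b)$ is continuous on $\D(\RR^{dn})$;
\item each $\hat f_j$ is a Carleman element for each $\ell\in K$;
\item the non-zero extreme points of $K$ are indecomposable in $\C$.
\end{enumerate}
\end{prop}
\begin{proof}
Given a Hilbert norm $|\cdot|_n$ on $\D(\RR^{dn})$ and $\ell\in\C$, put
\[
T_n(\ell):=\sup\Big\{\sum_{e\in F}\ell(\hat e^{\,2})\ \Big|\ F\subset\D(\RR^{dn})\text{ finite and orthonormal}\Big\}\in[0,\infty].
\]
The sum is the trace of the form $(p,r)\mapsto\ell(\hat p\,\hat r)$ on the span of $F$. So it depends only on this span and increases with it. It is also linear and continuous in $\ell$. Since any two finite dimensional subspaces lie in a third, $T_n$ is additive on $\C$. It is also positively homogeneous and lower semicontinuous.

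We can choose continuous norms with $T_n(L)\leq2^{-n}$. For $n=0$ take the absolute value, so that $T_0(\ell)=\ell(1)$. For $n\geq1$, Lemma~\ref{LemTest}(b) gives $L(\hat p^{\,2})=\langle p\otimes p,m^{(2n)}\rangle\leq c\|p\|_k^2$ for some $c$ and $k$. If $H_{k'}\to H_k$ is Hilbert--Schmidt, then $T_n(L)$ is finite for the norm $\|\cdot\|_{k'}$, and we let $|\cdot|_n$ be a large multiple of this norm.

Now define
\[
\Lambda(\ell):=\sum_{n\geq0}T_n(\ell)+\sum_{j,n\geq1}2^{-j-n}\,\frac{\ell(\hat f_j^{\,2n})}{1+L(\hat f_j^{\,2n})},
\qquad K:=\{\ell\in\C\mid\Lambda(\ell)\leq3\}.
\]
Then $\Lambda$ is additive, positively homogeneous and lower semicontinuous on $\C$, and $\Lambda(L)\leq2+1$. So $K$ is closed and convex, and contains $L$. For $\ell\in K$ and $p\in\D(\RR^{dn})$ we have $\ell(\hat p^{\,2})\leq T_n(\ell)\,|p|_n^2\leq3|p|_n^2$, whence
\[
\ell(\hat p\,b)^2\leq3\,\ell(b^2)\,|p|_n^2\qquad\text{for all }b\in\PP.
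\]
This proves (i). Taking $b=1$ gives $|\ell(\hat p)|\leq3|p|_n$, so $K$ is compact by Tychonoff's theorem.

For (ii), fix $j$ and put $t_n:=L(\hat f_j^{\,2n})^{1/2n}$. If $\ell\in K$, then $\ell(\hat f_j^{\,2n})\leq3\cdot2^{j+n}(1+t_n^{2n})$. So $\ell(\hat f_j^{\,2n})^{1/2n}\leq3\cdot2^{j+1}(1+t_n)$, and $\sum1/(1+t_n)=\infty$ by Remark~\ref{RemT}.

For (iii), let an extreme point $\ell$ of $K$ be the sum of two non-zero elements $\ell_1,\ell_2$ of $\C$. The numbers $\lambda_1:=\Lambda(\ell_1)/3$ and $\lambda_2:=\Lambda(\ell_2)/3$ are positive, and their sum is at most $1$. Therefore
\[
\ell=\lambda_1\,\frac{\ell_1}{\lambda_1}+\lambda_2\,\frac{\ell_2}{\lambda_2}+(1-\lambda_1-\lambda_2)\cdot0
\]
is a convex combination of points of $K$, and so $\ell_1=\lambda_1\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}\ \\
\textbf{Necessity.} The polynomials $h^2$ and $P_ih^2$ are non-negative on $\SS$, so \eqref{Real} implies \eqref{Pos}.

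\medskip\noindent
\textbf{Sufficiency.} Let $L:=L_m\in\C$. If $L(1)=0$, then $L=0$ and the zero measure is the only realizing measure. Otherwise we may assume $L(1)=1$, since rescaling $m$ does not change the class $C\{m_n\}$. Take $(f_j)$ and $K$ as above. By Propositions~\ref{PropMult} and~\ref{PropCap}, the closed set
\[
X:=\{\ell\in K\mid\ell(1)\,\ell(\hat f_j\,b)=\ell(\hat f_j)\,\ell(b)\text{ for all }j\in\NN,\ b\in\PP\}
\]
contains the extreme points of $K$.

Let $\ell\in X\setminus\{0\}$. By property (i), the formula $\langle f,\eta_\ell\rangle:=\ell(\hat f)/\ell(1)$ defines an element $\eta_\ell$ of $\D'(\RR^d)$. By (i) and the totality of $(f_j)$, we have $\ell(\hat f\,b)=\hat f(\eta_\ell)\,\ell(b)$ for all $f\in\D(\RR^d)$ and $b\in\PP$. Iterating this identity gives
\begin{equation}\label{Eval}
\ell(a)=\ell(1)\,a(\eta_\ell)
\end{equation}
for all products $a=\hat g_1\cdots\hat g_n$ with $g_1,\dots,g_n\in\D(\RR^d)$. By (i) and Lemma~\ref{LemTest}(a), \eqref{Eval} then holds for all $a\in\PP$. The choice $a=P_i$ shows that $\eta_\ell\in\SS$.

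The map $\ell\mapsto\eta_\ell$ is continuous on $X\setminus\{0\}$, which is the union of the compact sets $\{\ell\in X\mid\ell(1)\geq1/n\}$. So its image $Z\subseteq\SS$ is $\sigma$-compact. Let $\rho$ be a probability measure on $X$ representing $L$ as in Theorem~\ref{KM}, and let $\mu$ be the image under $\ell\mapsto\eta_\ell$ of the measure $\ell(1)\,\rho(d\ell)$ on $X\setminus\{0\}$. Then $\mu$ is concentrated on $Z$, and \eqref{Eval} gives
\[
\int a\,d\mu=\int_X\ell(a)\,\rho(d\ell)=L(a)\qquad\text{for all }a\in\PP.
\]
The integrals converge absolutely because $\ell(a)$ is bounded on $K$. Finally, the seminorm $f\mapsto(\int|\hat f|^n\,d\mu)^{1/n}$ is at most $L(\hat f^{\,2n})^{1/2n}$, so it is continuous by Lemma~\ref{LemTest}(b). Thus $\mu$ realizes $m$ on $\SS$.

\medskip\noindent
\textbf{Uniqueness.} Let $\mu'$ be any Borel measure on $\D'(\RR^d)$ satisfying \eqref{Real}. Given Borel sets $B_1,B_2,\ldots\subseteq\RR$, put $G_0:=\D'(\RR^d)$ and $G_j:=G_{j-1}\cap\{\hat f_j\in B_j\}$. We claim that
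\begin{equation}\label{Ind}
\int_{G_j}a\,d\mu=\int_{G_j}a\,d\mu'\qquad\text{for all }a\in\PP,\ j\in\NN_0.
\end{equation}
The case $j=0$ is \eqref{Real}. Assume \eqref{Ind} for $j-1$ and call the common value $\ell(a)$. Then $\ell\in\C$ and $\ell\leq L$ on squares, so $\hat f_j$ is a Carleman element for $\ell$. For $h\in\PP$, the images under $\hat f_j$ of the measures $\mathbf 1_{G_{j-1}}h^2\mu$ and $\mathbf 1_{G_{j-1}}h^2\mu'$ both have the moments $\ell(h^2\hat f_j^{\,n})$. By Lemma~\ref{LemNu} they coincide. Evaluating them on $B_j$ gives \eqref{Ind} for $a=h^2$, and hence for all $a$.

Taking $a=1$, we see that $\mu$ and $\mu'$ have the same image under the map $\pi:=(\hat f_1,\hat f_2,\ldots)$ from $\D'(\RR^d)$ to $\RR^\NN$. This map is continuous, and it is injective because $(f_j)$ is total. If $A\subseteq\D'(\RR^d)$ is closed, then $A\cap Z$ is the preimage under $\pi$ of the $\sigma$-compact set $\pi(A\cap Z)$. Hence $\mu(A\cap Z)=\mu'(A\cap Z)$. In particular $\mu'(Z)=\mu(Z)=1$, so $\mu'$ is also concentrated on $Z$. Thus $\mu$ and $\mu'$ agree on all closed sets, and $\mu=\mu'$.\qed

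\section{Applications}\label{Sec-Appl}
\subsection{Finite dimensional case}\ \\
Replace $\D(\RR^{dn})$ by $(\RR^d)^{\otimes n}$, and $(f_j)$ by the standard basis of $\RR^d$. The traces $T_n$ are then automatically finite, and Section~\ref{Sec-Proof} proves the following statement. Let $L$ be a linear functional on $\RR[x_1,\dots,x_d]$ which is non-negative on the quadratic module generated by $(P_i)_{i\in Y}$ and for which every $x_j$ is a Carleman element. Then $L$ has a unique representing measure, and all the $P_i$ are non-negative on its support. This is the theorem of Nussbaum and Lasserre in the form given in \cite[Theorem~4.1]{IKR}.

\subsection{Random measures}\ \\
The constraints $\langle\varphi,\eta\rangle\geq0$, where $\varphi$ runs through the non-negative test functions, describe the Radon measures on $\RR^d$. Adding the constraints $\langle\varphi,\eta\rangle\leq c\int\varphi\,dx$ gives the measures with density at most $c$ \cite[Section~4]{IKR}. Both families are uncountable. In the proof above this causes no extra work, because each point $\eta_\ell$ satisfies all the constraints.

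\section{Appendix}
\subsection{Quasi-analyticity}\label{App1}\ \\
The class $C\{M_n\}$ consists of the smooth functions $g$ on $\RR$ with $\|g^{(n)}\|_\infty\leq c^{n+1}M_n$ for some $c$ and all $n$. It is \emph{quasi-analytic} if $0$ is its only member that vanishes to infinite order at the origin. For positive $M_n$, the Denjoy--Carleman theorem \cite{Co} says that this happens exactly when $\sum1/\beta_n=\infty$, where $\beta_n:=\inf_{k\geq n}M_k^{1/k}$.

\begin{proof}[Proof of Lemma~\ref{LemCarl}]
Let $f\in E$ and $t_n:=L_m(\hat f^{\,2n})^{1/2n}$, so that $t_n\leq m_n^{1/n}$. If $t_1=0$, then $\hat f$ is a Carleman element. Otherwise Remark~\ref{RemT} shows that all the $m_n$ are positive and that $t_n\leq\inf_{k\geq n}m_k^{1/k}$. So $\sum1/t_n=\infty$ by the Denjoy--Carleman theorem. Now choose a total sequence in $E$ by Lemma~\ref{LemTest}(c).
\end{proof}

\subsection{Complements on test functions}\label{App2}

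\begin{proof}[Proof of Lemma~\ref{LemTest}]
(a) Approximate $p$ by a sequence of ordinary polynomials, locally uniformly with all derivatives. Multiply them by a fixed cut-off function $\chi^{\otimes n}$ equal to $1$ on the support of $p$.

(b) We have $|\langle\,\cdot\,,u\rangle|\leq c\|\cdot\|_{(k_1,w)}$ for some $c$, $k_1$ and $w$. Choose a smooth $v\geq1$ on $\RR^N$ with $v(x)\geq w(y_1,\dots,y_n)$ whenever all $|y_j|\leq|x|$. Then $w\leq v^{\otimes n}$, so $\|p_1\otimes\cdots\otimes p_n\|_{(k_1,w)}\leq\prod_j\|p_j\|_{(k_1,v)}$.

(c) Let $E$ be total. For each $R\in\NN$ choose a countable dense subset of $E\cap\D_R(\RR^d)$. The union of these sets is dense in $E$, hence total.
\end{proof}

The same argument shows that $\SS$ is Borel. The tuple of kernels of each $P_i$ lies in one of the separable metrizable spaces $\bigoplus_{n\leq R}\D_R(\RR^{dn})$ with $R\in\NN$, and $P_i(\eta)$ depends continuously on this tuple. So countably many of the $P_i$ already define $\SS$, and each of them is a Borel function.

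\end{document}
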